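# Scalar curvature and volume growth in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiris proved that a complete metric on $\mathbb R^3$ minus a ball with nonnegative Ricci curvature and quadratic curvature decay has cubic volume growth. He asked whether nonnegative scalar curvature suffices. We prove a cubic lower volume bound assuming only quadratic curvature decay and $R\ge-\kappa(r)$, where $\kappa$ is nonincreasing and $\int^\infty r\kappa(r)\,dr<\infty$. The bound depends only on the decay constant, and the integrability condition is optimal.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, complete, noncompact Riemannian 3-manifold with compact nonempty boundary. Put $r=d(\cdot,\partial M)$ and $V(\tau)=\operatorname{vol}\{r\le\tau\}$. For a manifold without boundary, $r$ is the distance to a point, and deleting a small ball reduces this case to the previous one. *Quadratic curvature decay* means

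$$|\sec|\le\Lambda r^{-2}\quad\text{outside a compact set.}\tag{Q}$$

In dimension three this is equivalent to quadratic decay of the Ricci tensor.

### Known results

Reiris [R] proved that if $M$ is $\mathbb R^3$ minus a ball, then (Q) and $\operatorname{Ric}\ge0$ imply $\lim V(\tau)/\tau^3>0$. In his introduction he asks whether $\operatorname{Ric}\ge0$ can be replaced by nonnegativity of the scalar curvature $R$. Some such hypothesis is needed, since Lott and Shen [LS] constructed metrics on $\mathbb R^3$ with (Q) and slow volume growth.

The related noncollapsing results known to me require a stronger sign condition or faster decay.

- Chan, Lee and Li [CLL] obtain cubic growth on $\mathbb R^3$ from the integral condition $\limsup\tau^{-1}\int_{\{r\le\tau\}}R<8\pi$, assuming $\sec\ge0$.
- Petrunin and Tuschmann [PT] treat simply connected ends with no sign condition. They assume faster than quadratic decay and a cone structure at infinity.

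### New results

We replace $\operatorname{Ric}\ge0$ by

$$R\ge-\kappa(r)\ \text{ outside a compact set},\qquad \kappa\ge0\text{ nonincreasing},\qquad\int_1^\infty\tau\kappa(\tau)\,d\tau<\infty.\tag{S}$$

**Theorem 1.** *For every $\Lambda$ there is $v=v(\Lambda)>0$ with the following property. Let $M$ be diffeomorphic to $\mathbb R^3$ minus an open ball, or more generally to $S\times[0,\infty)$ with $S$ a closed surface and $\chi(S)\neq0$. If $g$ satisfies* (Q) *and* (S)*, then*

$$\operatorname{vol}\{\tau/4\le r\le\tau\}\ge v\tau^3\quad\text{for all sufficiently large }\tau.\tag{1}$$

When $\operatorname{Ric}\ge0$, volume comparison shows that $\lim V(\tau)/\tau^3$ exists, so Theorem 1 contains Reiris's theorem. When $R\ge 0$, it answers his question affirmatively for the lower bound. This is the only part of his conclusion that can survive: under (Q) and $R>0$, the ratio $V(\tau)/\tau^3$ may oscillate or tend to infinity (§6). Flat products show that $\chi(S)\ne0$ is necessary.

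Condition (S) is the exact threshold, even if the lower bound is imposed on all sectional curvatures.

**Theorem 2.** *Let $\kappa>0$ be nonincreasing with $\int_1^\infty\tau\kappa(\tau)\,d\tau=\infty$. Then $\mathbb R^3$ has a complete metric with $\sec\ge-\kappa(r)$ and $V(\tau)=o(\tau^3)$ that satisfies* (Q) *with an absolute constant.*

Theorem 1 follows from an alternative that does not assume finite topological type.

**Theorem 3.** *Suppose that $H_1(M;\mathbb Z_2)$ is finite and that* (Q) *and* (S) *hold. Then at least one of the following is true.*

1. *Inequality* (1) *holds with $v=v(\Lambda)$.*
2. *For some $s$ there is a finite orientable cover $N$ of $\{r>s\}$, and an open subset of $N$ containing the preimage of $\{r\ge2s\}$, on which the circle acts smoothly without fixed points.*

### Method

Collapse at a single scale produces a family of short loops (§§2–3). The family extends outward as long as its loops stay short. A least-area annulus spanning two of the loops shows that they do stay short (§4).

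The use of constant vector fields on the frame bundle to study short loops goes back to Ghanaat, Min-Oo and Ruh [GMR]. We use the stability inequality in the form due to Schoen and Yau [SY], with one-variable test functions as in Pogorelov [P]. Brendle and Hung [BH] use stable surfaces to bound lengths of loops in a different setting.

Besides standard comparison geometry, we use four published results.

**(A)** [MY, Theorems 1 and 5] Let $N'$ be a compact orientable 3-manifold with strictly convex boundary. Let $\gamma_0,\gamma_1\subset\partial N'$ be disjoint smooth simple closed curves that are freely homotopic and noncontractible in $N'$. Then they bound a properly embedded annulus of least area among all maps of annuli with this boundary.

**(B)** [RST, local form of the main theorem] Suppose $B(x,a)$ is relatively compact in the interior of a 3-manifold, and $|\sec|\le\Lambda a^{-2}$ on it. Let $\Sigma\ni x$ be a compact two-sided stable minimal surface whose boundary misses this ball. Then its second fundamental form satisfies $|\mathrm{II}|(x)\le C(\Lambda)/a$. No injectivity radius bound is required.

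**(C)** [S, §3] A connected orientable 3-manifold that is not closed and has a smooth fixed-point-free circle action is aspherical. The class of a principal orbit is central and has infinite order in $\pi_1$. All boundary orbits are principal.

**(D)** [BGP] Gromov–Hausdorff limits under a lower sectional curvature bound are locally Alexandrov spaces. A connected such space has constant integer dimension. In dimension one it is a 1-manifold, possibly with boundary. In dimension at least two, $(2,\delta)$-strained points are dense for every $\delta>0$.

Constants $C$, and the constants implicit in $O(\cdot)$, $\asymp$ and the word "small", depend only on $\Lambda$ unless indicated otherwise.

## 2. Short orbits in the frame bundle

In this section $\overline B(x_0,1)$ is a compact ball in the interior of a manifold of dimension $n\in\{2,3\}$, and $|\sec|\le\Lambda$ on it. Base points lie in $B(x_0,1/2)$.

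On the orthonormal frame bundle $\mathrm{Fr}$, the solder form and the Levi-Civita form combine into a parallelism $\omega$ with values in $\mathfrak e=\mathbb R^n\oplus\mathfrak{so}(n)$. Give $\mathrm{Fr}$ the metric $|\omega|^2$. The structure equations give $|d\omega|\le C$.

For $\xi=(X,\Omega)\in\mathfrak e$, let $\hat\xi$ be the vector field with $\omega(\hat\xi)=\xi$. Let $E_p(\xi)$ be the image of $p$ under its time-one flow.

For a variation $q(u,\tau)=E_{p(u)}(\tau\xi(u))$, the function $J=\omega(\partial_uq)$ satisfies $\partial_\tau J=\xi'+d\omega(\partial_\tau q,\partial_uq)$. Gronwall's inequality gives

$$J(1)=J(0)+\xi'+O\big(|\xi|(|J(0)|+|\xi'|)\big).\tag{2}$$

In particular $E_p^*\omega=(I+O(|\xi|))\,d\xi$. Fix a small $\rho>0$ and set

$$Z_p=\{\xi:\ 0<|\xi|<\rho,\ E_p(\xi)=p\}.$$

This set is finite. The *orbit* of $\xi\in Z_p$ is the loop $\tau\mapsto E_p(\tau\xi)$, $0\le\tau\le1$. It is a periodic trajectory of $\hat\xi$. We use the same word for its projection to the base.

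The construction is $O(n)$-equivariant. It therefore defines a subset $Z$ of $TM\oplus\mathfrak{so}(TM)$, with fibres $Z_x$. It has the following properties.

**(Z1) Loops.** A loop $c$ at $p\in\mathrm{Fr}$ of small length $L$ lifts through $E_p$ to a path starting at $0$. The endpoint $[c]$ lies in $Z_p\cup\{0\}$, depends continuously on $c$, and satisfies
$$[c]=\int_c\omega+O(L^2).$$
Straightening the lift gives a homotopy from $c$ to the orbit of $[c]$, of diameter $O(L)$ and area $O(L^2)$.

**(Z2) Existence.** Suppose $\xi\ne\xi'$ are small and $E_p(\xi)=E_p(\xi')$. Going out along one ray and back along the other gives a loop $c$. Uniqueness of lifts gives $[c]\ne0$, and
$$[c]=\xi-\xi'+O\big((|\xi|+|\xi'|)^2\big).$$
Since $E_p$ is almost volume preserving near $0$ and $\dim\mathfrak e\le6$, the following holds. If $\operatorname{vol}B(x_0,1)\le\nu$ with $\nu$ small, then $Z_{x_0}$ has an element of norm at most $C\nu^{1/6}$.

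**(Z3) Continuation.** By (2) and the implicit function theorem, the projection of $Z$ to the base is a local diffeomorphism. Along a local section we have $J(1)=J(0)$. Thus (2) and the first structure equation give

$$|\nabla\xi|\le C|\xi|,\qquad \nabla X=\Omega+O(|\xi|^2).\tag{3}$$

Consequently an element continues uniquely along a path as long as its norm stays small. Along a path of length $L$ its norm changes by a factor at most $e^{CL}$.

Continuation along the rays of $\exp_x$ defines a smooth lift of $\exp_x$ to $Z$ on a ball of fixed small radius. In a radially parallel frame this lift is $C|\xi|$-Lipschitz, and

$$X(u)=X+\Omega u+O\big(|\xi||u|^2+|\xi|^2|u|\big).\tag{4}$$

**(Z4) Primitive elements.** Call $\xi$ *primitive* if its orbit in $\mathrm{Fr}$ has least period one. The periods of a trajectory form a cyclic group. Hence linearly dependent elements of $Z_x$ are integer multiples of one primitive element. Integer multiples of sections are sections, so continuation preserves primitivity and linear independence.

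**(Z5) Circle action.** We always have $X\ne0$, because $E_p(0,\Omega)=p\exp\Omega\ne p$ for small $\Omega\neq0$. The flow $(p,\xi)\mapsto(E_p(\tau\xi),\xi)$ descends to a 1-periodic flow on $Z$. Its generator is the lift of $X$, so it has no fixed points.

We next describe what happens when there are two independent short elements. Call a 1-Lipschitz function $f$ on $B(x_0,1)$ a *distance function* if every point of $B(x_0,1/2)$ is the start of a *descent*. A descent is a unit-speed geodesic of length $1/2$ along which $f$ decreases at unit rate.

**Lemma 2.1.** *Let $n=3$ and $0<\theta\le1/100$. There is $\varepsilon(\Lambda,\theta)>0$ with the following property. If $Z_{x_0}$ contains two independent elements of norm at most $\varepsilon$, then for every distance function $f$:*

*(a) there is $\theta'\in(0,5\theta)$ such that $|f-f(x_0)|>\theta$ at every point at distance $\theta'$ from $x_0$;*

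*(b) the points of $B(x_0,1/10)$ that have two descents making an angle at least $\pi/2$ form a set of diameter at most $\theta$.*

*Proof.* We start with two observations.

*Two independent small elements can be replaced by two of no larger maximal norm whose angle lies in $[\pi/4,3\pi/4]$.* Let $\xi_1$ be a shortest element of $Z_p$, and let $\xi_2$ be a shortest element outside $\mathbb R\xi_1$. Lift the orbit of $\pm\xi_1$ through $E_p$, starting at $\xi_2$. The lift ends at
$$\eta_\pm=\xi_2\pm\xi_1+O(|\xi_1||\xi_2|).$$
This lift and the line $\mathbb R\xi_1$ are distinct trajectories of $E_p^*\hat\xi_1$. Hence $\eta_\pm\in Z_p\setminus\mathbb R\xi_1$, and so $|\eta_\pm|\ge|\xi_2|$. Squaring gives $|\cos\angle(\xi_1,\xi_2)|\le\frac12+O(|\xi_2|)$.

*If a minimizing segment of length $l$ leaves $x$ in the unit direction $w$, then*

$$|\langle X,w\rangle|\le C_l|\xi|^{3/2}\qquad(\xi\in Z_x).\tag{5}$$

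Indeed, the projection of $\tau\mapsto E_p(\tau\xi/|\xi|)$ has bounded speed and acceleration, and stays within distance $|\xi|$ of $x$. By comparison, its distance to the far end of the segment is at most $l-\tau\langle X,w\rangle/|\xi|+C_l\tau^2$. This distance is also at least $l-|\xi|$. Taking $\tau=\pm|\xi|^{1/2}$ gives (5).

Now take a sequence of counterexamples with $\varepsilon_i\to0$, normalized by $f_i(x_i)=0$. After passing to a subsequence, the balls of radius $1/2$ and the functions converge. Let $Y$ be the open limit ball, $x_\infty$ its centre and $f$ the limit function. Descents show that $\dim Y\ge1$.

Suppose $\dim Y\ge2$. Lift a $(2,\delta)$-strainer at a point near $x_\infty$, with $\delta$ small. We obtain points $z_i$ and a number $l>0$ such that, from every point of $B(z_i,l)$, there are two minimizing segments of length $l$ making an angle in $[\pi/3,2\pi/3]$.

Continue the two elements to $z_i$ and apply the first observation. Then continue them radially and divide each by its norm at $z_i$. By (Z3) they subconverge to maps $(X_j(u),\Omega_j(u))$, $j=1,2$, on a ball in $\mathbb R^3$, with independent values at $0$. By (4) and (5),
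$$X_j(u)=X_j(0)+b_j\times u+O(|u|^2),\qquad X_1\times X_2\equiv0,$$
where $\Omega_j(0)u=b_j\times u$.

After a change of basis we may assume $X_1(0)=0$, so that $b_1\ne0$. The first-order term of $X_1\times X_2$ then gives $X_2(0)=0$. The second-order term is $\det(b_1,b_2,u)\,u$, so $b_1\parallel b_2$. This contradicts independence.

Thus $Y$ is a 1-manifold. It is noncompact, because it contains a half-open descent from its centre. So $B(x_\infty,1/5)$ is isometric to an interval. From each of its points, $f$ decreases at unit rate all the way to one end. Therefore $f(u)=f(u_0)-|u-u_0|$ for some $u_0$ in the closure of the interval.

The set $\{|f|\le\theta\}$ has length at most $4\theta$. This gives (a) in the limit, and hence for large $i$.

Finally let $z_i\to z\ne u_0$ with $d(z,x_\infty)\le1/10$. There is $z'\ne z$ with $f(z')=f(z)+d(z,z')$. Choose $z_i'\to z'$. By hinge comparison, every descent from $z_i$ makes an angle $\pi-o(1)$ with a segment to $z_i'$. So the angle between any two descents from $z_i$ tends to zero. This gives (b) for large $i$, a contradiction. ∎

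**Lemma 2.2.** *Let $n=2$, and suppose the surface contains a point at distance $1/2$ from $x_0$. Then any two sufficiently small elements of $Z_{x_0}$ are linearly dependent, and each satisfies $|\Omega|\le C|X|$.*

*Proof.* Two independent elements would contradict Lemma 2.1(a), applied to the product of the surface with $\mathbb R$ and the height function. If $|X|/|\Omega|$ were sufficiently small, (4) would show that $X(u)$ has degree one on a circle of fixed small radius. It would then vanish somewhere, contrary to (Z5). ∎

## 3. Families of short orbits

From now until §6 we assume the hypotheses of Theorem 3. Choose a compact connected submanifold $M_0\supset\partial M$ such that $H_1(M_0;\mathbb Z_2)\to H_1(M;\mathbb Z_2)$ is onto. We take $s$ so large that $M_0\subset\{r<s/4\}$ and the curvature bounds hold on $\{r\ge s/4\}$.

Write $M[s,t]=\{s\le r\le t\}$, and define $M[s,t)$ similarly. A *descent* in $M$ now means a minimizing geodesic to $\partial M$.

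Rescaling so that $r(x)=2$ puts us in the setting of §2 with $x_0=x$. The periodic orbits do not depend on the scale. Their rescaled norm is
$$\|\xi\|=\big(4|X|^2/r^2+|\Omega|^2\big)^{1/2}.$$
Along local sections of $Z$, (3) gives

$$\big|\nabla\log\|\xi\|\big|\le C_0/r.\tag{6}$$

A *family* over a set $A$ is a subset $\mathcal F=-\mathcal F$ of $Z|_A$, consisting of primitive elements, such that $\mathcal F\to A$ is a covering map with finite nonempty fibres. A family is open in $Z|_A$ and is closed under continuation along paths in $A$. Its *size* is the supremum of $\|\xi\|$ over its elements.

**Lemma 3.1.** *There is $\theta_0=\theta_0(\Lambda)>0$ such that for every $\varepsilon>0$ there is $\nu=\nu(\Lambda,\varepsilon)>0$ with the following property. If $\operatorname{vol}M[s/2,2s]\le\nu s^3$, then $A=M[s,(1+\theta_0)s]$ carries a family of size at most $\varepsilon$.*

*Proof.* By (Z2), the least norm $\lambda(x)$ in $Z_x$ tends to zero uniformly on $A$ as $\nu\to0$. Also by (Z2), the elements of $Z_x$ of norm at most $2\lambda(x)$ are $\lambda(x)/2$-separated. Their number is therefore bounded by an absolute constant.

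Hence there is $\mu\in(\lambda(x),2\lambda(x))$ that differs from the norm of every element of $Z_x$ by a definite factor. By (6) there is $\theta=\theta(\Lambda)\le1/100$ such that no element over $B(x,5\theta r(x))$ has norm exactly $\mu$. The elements of norm less than $\mu$ form a family over this ball. They are primitive because they continue to elements at $x$ of norm less than $2\lambda(x)$.

Put $\theta_0=\theta/2$, and let $\varepsilon_1=\varepsilon(\Lambda,\theta)$ be given by Lemma 2.1. The points $x\in A$ that have two independent elements of norm at most $\varepsilon_1$ form a compact set.

By Lemma 2.1(a) with $f=r$, each such point has a neighbourhood in $A$ that is open and closed in $A$ and lies in $B(x,5\theta r(x))$. Cover the compact set by finitely many of these neighbourhoods and make them disjoint. On each, use the family just constructed.

The rest of $A$ is also open and closed. We may assume $\lambda<\varepsilon_1$. Over this remaining set, the two shortest elements are the only primitive elements of norm at most $\varepsilon_1$, so they form a family. The resulting family over $A$ has size at most $2\max_A\lambda$. ∎

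**Lemma 3.2.** *There is $\varepsilon_2=\varepsilon_2(\Lambda)>0$ such that the following hold for $t\ge(1+\theta_0)s$.*

*(a) A family over $M[s,t]$ extends to $M[s,t']$ for some $t'>t$.*

*(b) A family over $M[s,t)$ of size at most $\varepsilon_2$ extends to $M[s,t]$.*

*Extensions are unique.*

*Proof.* Uniqueness follows by continuation along descents.

(a) The family $\mathcal F$ is compact and is open in $Z|_{M[s,t]}$. Choose a relatively compact open neighbourhood $O=-O$ of $\mathcal F$ in $Z$, consisting of primitive elements, with $\overline O\cap Z|_{M[s,t]}=\mathcal F$. The projection of $\partial O$ is compact and misses $M[s,t]$. Over its complement, the projection of $O$ is a proper local diffeomorphism. So $O$ is a family over a neighbourhood of $M[s,t]$.

(b) Rescale so that $t=1$, and let $r(x)=1$. Work on a ball in $T_xM$ of small radius $a=a(\Lambda)$, on which $\tilde r=r\circ\exp_x>s$.

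For $u$ in the set $U=\{\tilde r<1\}$, continue the fibre of $\mathcal F$ over $\exp_xu$ back along the ray. This gives a subset $\mathcal F(u)\subset Z_x$, which is locally constant in $u\in U$.

Let $W_x$ be the set of directions of descents from $x$. For $w\in W_x$, comparison gives $\tilde r(u)\le1-\langle u,w\rangle+C|u|^2$. Taking $C\ge1/a$, we see that $U$ contains the ball
$$Q_w=\{u:\ C|u|^2<\langle u,w\rangle\}.$$
Thus $\mathcal F(u)$ has a constant value $\mathcal F_w$ on $Q_w$.

**Claim.** *$\mathcal F_w$ does not depend on $w\in W_x$.*

Granting the claim, define the fibre over $x$ to be this common value. If $u_i\to0$ and $\tilde r(u_i)\le1$, descents from $\exp_xu_i$ subconverge to a descent from $x$. Their lifts starting at $u_i$ therefore enter some $Q_w$. So all nearby fibres are the continuations of the fibre over $x$, and we have a family over $M[s,t]$.

It remains to prove the claim. The balls $Q_w$ and $Q_{w'}$ meet unless $w'=-w$. So if the claim fails, then $W_x=\{w,-w\}$ and $\mathcal F_w\ne\mathcal F_{-w}$. These are nonempty symmetric sets of primitive elements. Hence $Z_x$ contains two independent elements of norm at most $\varepsilon_2$.

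Let $|u_0|\le a'$, where $a'$ will be chosen small. Let $w'\in T_xM$ be the parallel transport, along the ray, of a descent direction at $\exp_xu_0$. Then $\tilde r(aw')\le1-a+Ca'$. By comparison, $U$ contains the ball
$$\{u:\ Ca'+C|u|^2<\langle u,w'\rangle\}.$$
For $a'=a'(\Lambda)$ small, this ball meets both $Q_w$ and $Q_{-w}$ whenever $w'$ makes an angle at least $1/10$ with both $w$ and $-w$. That would give $\mathcal F_w=\mathcal F_{-w}$.

Therefore, at each $z\in B(x,a')$, the set $W_z\cup(-W_z)$ consists of two antipodal clusters of diameter at most $1/5$. Limits of descents are descents, so these clusters form a double cover of $B(x,a')$.

Let $\Gamma$ be the set of $z\in B(x,a')$ at which $W_z$ meets both clusters. It is relatively closed and contains $x$. If $\varepsilon_2$ is small, Lemma 2.1(b) gives $\Gamma\subset B(x,a'/2)$, so $\Gamma$ is compact.

Away from $\Gamma$, the cluster containing $W_z$ is a continuous section. Use it to glue our double cover to the trivial double cover of $M\setminus\Gamma$. We obtain a double cover of $M$ with a section over $M\setminus\Gamma$.

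This cover is trivial over $M_0$, hence over $M$. Over the connected set $M_0$, the section lies in a single sheet.

The two descents from $x$ form a geodesic with both ends in $M_0$. It meets $\Gamma$ only at $x$, because an interior point of a descent has a unique descent. Along this geodesic the section changes sheets exactly once, namely at $x$. This is a contradiction. ∎

## 4. A family cannot grow

This is the only step that uses the scalar curvature.

**Proposition 4.1.** *There are $K\ge100$, $\delta\in(0,1)$ and $m_0>0$, depending only on $\Lambda$, with the following property. Let $0<m\le m_0$, $t>s$ and $\int_s^\infty\tau\kappa(\tau)\,d\tau\le\delta$. Then no family over $M[s,Kt]$ satisfies both of these conditions:*

- *$\|\xi\|\le\delta m$ over $\{r=s\}$;*
- *$\|\xi\|\le m$ over $M[s,t]$, with equality at some element over $\{r=t\}$.*

*Proof.* Suppose $\mathcal F$ is such a family. We will choose $K$ and $\delta$ first and $m_0$ last. The constants $C$ below are independent of all three.

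Apply (6) along descents. The family has size at most $\bar m=K^{C_0}m$, which we may assume to be as small as we wish. Also $1\le\delta(t/s)^{C_0}$, so $t\ge100s$ when $\delta$ is small.

Let $N$ be the orientation cover of the part of $\mathcal F$ over $\{s<r<Kt\}$. Pull back $g$ and $r$ to $N$. The manifold $N$ has a tautological section $\xi=(X,\Omega)$. Choose $y\in N$ with $r(y)=t$ and $\|\xi(y)\|=m$.

By (Z5), the flow of $X$ is 1-periodic on an invariant open set containing $\{3s/2\le r\le2Kt/3\}$. Its orbits have length at most $\bar mr$. By (3), its time-$\tau$ maps have derivative of norm at most $2$ for $0\le\tau\le1$.

**Step 1: a least-area annulus.**

Average a cutoff function over the flow, and take the component containing $y$ of a regular superlevel set. This gives a compact invariant domain whose boundary $\partial_0$ lies in $\{r<2s\}\cup\{r>Kt/2\}$.

Remove a thin invariant tubular neighbourhood of the orbit of $y$. Choose it so that its boundary $\partial_1$ lies in $B(y,2mt)$ and has intrinsic diameter at most $2mt$. Call the resulting manifold $N'$.

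Let $1/q$, with $q\in\mathbb N$, be the least period of the flow on $N'$. Let $h\in\pi_1(N')$ be the class of a principal orbit traversed once. By (C), $N'$ is aspherical and $h$ is central of infinite order.

Let $x\in N'$ with $r(x)\le\tau\le2t$. Follow a descent from $x$ to $\partial_0$, making a detour along $\partial_1$ if necessary. This path has length at most $2\tau$, and $|X|\le Cm\tau$ along it. Sweeping it by the flow proves the following.

> $(*)$ The orbit of $x$, traversed for time $1/q$, is joined to an orbit in $\partial_0$ by a singular annulus in $N'$ of area at most $Cm\tau^2$.

Choose $g'=e^{2u}g$, with $|u|\le1/10$ and $u$ supported in a very thin collar, so that $\partial N'$ is strictly convex. It suffices to make the outward normal derivative of $u$ large.

Fix an orbit $\gamma_1\subset\partial_1$. Let $\mathcal A$ be the infimum of the $g'$-areas of singular annuli joining $\gamma_1$ to any orbit in $\partial_0$. Choose an orbit $\gamma_0\subset\partial_0$ whose own infimum is at most $\mathcal A+ms^2$. By (A) and $(*)$, the curves $\gamma_0$ and $\gamma_1$ bound an embedded least-area annulus $\Sigma$ with

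$$|\Sigma|_{g'}\le\mathcal A+ms^2\le Cmt^2.\tag{7}$$

**Step 2: short orbits on $\Sigma$.**

Let
$$G=\{x\in N':\ 4s\le r(x)\le Kt/4,\ d_N(x,y)\ge t/10\}.$$
For $x\in G$, the ball $B(x,r(x)/20)$ lies in the interior of $N'$, and $g'=g$ on it. By (B), on $\Sigma\cap B(x,r(x)/50)$ we have $|\mathrm{II}|\le C/r$, and the Gauss curvature satisfies $|K_\Sigma|\le C/r^2$. So §2 applies to $\Sigma$ at scale $r/100$, at and near the points of $\Sigma\cap G$.

Let $\zeta$ be a small primitive element for the surface $\Sigma$ at such a point, with vector part $Y$. Its orbit $c$ has length $\ell=|Y|$ and constant geodesic curvature. By Lemma 2.2, $\|\zeta\|\asymp\ell/r$.

Lemma 2.2 also shows that the small primitive element at each point is unique up to sign. Hence $c$ is a leaf of the line field spanned by $Y$, and is a simple closed curve. It is traversed once, because the moving frame is determined by $Y$ and the orientation of $\Sigma$.

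Adjoin the unit normal of $\Sigma$ to this moving frame. At scale $r=2$ we get a loop of length $O(\ell)$ in the frame bundle of $N$, along which the solder form integrates to $Y$. By (Z1), this loop defines a nonzero element $\eta(\zeta)$ for the ambient manifold. It depends continuously on $\zeta$ and satisfies

$$\|\eta(\zeta)\|\asymp\ell/r\asymp\|\zeta\|.\tag{8}$$

The curve $c$ is homotopic in $N'$ to the orbit of $\eta(\zeta)$, by a homotopy of area $O(\ell^2)$.

**Step 3: identifying the orbit.**

Take a path $\alpha$ in $\Sigma$ from $\gamma_1$ to $\gamma_0$. Let $z$ be its last point with $d_N(z,y)=t/10$. By (7) and (Z2), $\Sigma$ has a primitive element $\zeta$ at $z$ of norm at most $Cm^{1/6}$. We claim that $q=1$ and $\eta(\zeta)=\pm\xi(z)$.

Let $\hat N\to N'$ be the cover corresponding to $\langle h\rangle$, and let $\hat z$ be a lift of $z$. Since $\hat N$ is homotopy equivalent to a circle, Poincaré duality gives
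$$H^1_c(\operatorname{int}\hat N;\mathbb Z)\cong H_2(\hat N;\mathbb Z)=0.$$
Every loop in $\Sigma$ is freely homotopic to a power of the central element $h$. So the orbits of $\eta(\zeta)$ and $\xi(z)$ both lift to closed orbits at $\hat z$.

Suppose these two elements are independent. Apply Lemma 2.1(a) with $\theta=1/100$ to the ball $B(\hat z,t/20)$, rescaled to radius one, and to the pullback $f$ of $d_N(\cdot,y)$.

Let $\chi$ be the continuous function that equals $0$ below $f(\hat z)-\theta$, equals $1$ above $f(\hat z)+\theta$, and is linear in between. Define $\Psi:\hat N\to\mathbb R/\mathbb Z$ to be $\chi\circ f$ on $B(\hat z,\theta')$ and $0$ elsewhere. By the lemma, $\Psi$ is continuous. It defines a class in $H^1_c(\operatorname{int}\hat N;\mathbb Z)$.

Follow a minimizing geodesic from $y$ to $z$, starting at its last intersection with $\partial_1$, and then follow $\alpha$ to $\gamma_0$. Lift this path through $\hat z$. The lift has both ends on $\partial\hat N$. Along it, $f<f(\hat z)$ before $\hat z$ and $f>f(\hat z)$ afterwards. So $\Psi$ winds exactly once along it, which contradicts $H^1_c=0$.

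Hence $\eta(\zeta)=k\xi(z)$ for an integer $k\ne0$, and $c$ represents $h^{qk}\neq1$. A noncontractible simple closed curve in the annulus $\Sigma$ represents $h^{\pm1}$. Thus $qk=\pm1$, which proves the claim.

**Step 4: a foliated subannulus.**

Let $\alpha_0\subset G$ be the part of $\alpha$ from $z$ to the first later point at which $r\in\{4s,Kt/4\}$. Write $b$ for this final value of $r$.

Continue $\zeta$ along $\alpha_0$. By uniqueness of continuation, the identity $\eta(\zeta)=\pm\xi$ persists. Then (8) gives $\|\zeta\|\le C\bar m$, so the continuation exists along all of $\alpha_0$.

The orbits foliate a neighbourhood of $\alpha_0$ in $\Sigma$ by noncontractible simple closed curves. Let $\Sigma_0$ be the annulus between the leaves through the two endpoints of $\alpha_0$. It is foliated, each of its leaves meets $\alpha_0$, and on it

$$g'=g,\qquad r\ge2s,\qquad\ell\asymp r\|\xi\|.\tag{9}$$

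We next show that

$$|\Sigma_0\cap\{r\le\tau\}|\le Cm\tau^2\qquad(\tau\ge s).\tag{10}$$

For $\tau\ge t$ this follows from (7). Let $\tau\le t$. Among the leaves of $\Sigma_0$ that meet $\{r\le\tau\}$, let $c$ be the first in the order from $\gamma_1$ to $\gamma_0$. The part of $\Sigma$ between $c$ and $\gamma_0$ contains $\Sigma_0\cap\{r\le\tau\}$.

Replace this part by the homotopy of Step 2 followed by the annulus of $(*)$. The replacement has area at most $Cm\tau^2$. The new annulus competes in the definition of $\mathcal A$, so the first inequality in (7) gives (10).

Since $\kappa$ is nonincreasing, (10) implies

$$\int_{\Sigma_0}\kappa(r)\le Cm\sum_{j\ge1}(2^js)^2\kappa(2^js)\le Cm\int_s^\infty\tau\kappa(\tau)\,d\tau\le C\delta m.\tag{11}$$

**Step 5: the stability inequality.**

Parametrize the leaves of $\Sigma_0$ by $\sigma\in[0,D]$, starting with the leaf through $z$. Normalize the parameter so that $|\nabla\sigma|^{-1}$ has mean value one on each leaf $c_\sigma$. The area measure then pushes forward to $\ell(\sigma)\,d\sigma$.

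The flow of $Y$ preserves $\sigma$. By (3), it distorts lengths by a factor at most $e^{C\bar m}$ during one period. So we may assume $2/3\le|\nabla\sigma|^2\le3/2$.

The geodesic curvature $k_g$ is constant on each leaf. Therefore
$$\ell'(\sigma)=\int_{c_\sigma}k_g|\nabla\sigma|^{-1}=\int_{c_\sigma}k_g.$$
By Gauss–Bonnet, the measure $K_\Sigma\,dA$ pushes forward to $-\ell''(\sigma)\,d\sigma$.

Let $\phi(\sigma)$ be smooth with $\phi(0)=\phi(D)=0$. Stability and the Gauss equation give
$$\int_{\Sigma_0}\big(|\nabla\phi|^2+K_\Sigma\phi^2\big)\ge\frac12\int_{\Sigma_0}\big(R+|\mathrm{II}|^2\big)\phi^2.$$
Integrating by parts twice, we obtain

$$\int_0^D\Big(\tfrac12\phi'^2+2\phi\phi''\Big)\ell\,d\sigma\le\frac12\int_{\Sigma_0}\kappa(r)\phi^2.\tag{12}$$

**Step 6: the test function.**

We have $|r(z)-t|\le t/10$, and $b\le t/25$ or $b\ge25t$. Since the leaves are short, $D\ge\frac12\max(t,b)$.

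The region $\{\sigma\le t/4\}$ lies in $B(y,t/2)$. By (6) and (9),

$$\ell\ge mt/C\quad\text{on }[0,t/4].\tag{13}$$

Let $I=[D-b/4,D]$, which lies to the right of $t/4$. If $b=4s$, then $r\le6s$ over $I$, so $\ell\le C\delta ms$ there by (6) and (9). If $b=Kt/4$, then $\int_I\ell\,d\sigma\le Cmt^2$ by (7). In both cases,

$$\Big(\frac1{bt}+\frac1{b^2}\Big)\int_I\ell\,d\sigma\le Cm\Big(\delta+\frac1K\Big).\tag{14}$$

Let $\vartheta>0$. Since $\int_1^\infty du/u=\infty$, there is a smooth function $0\le\beta\le1$ with compact support in $(1,\infty)$ and $\vartheta\int\beta(u)\,du/u=1$. Define $F$ by
$$F(0)=0,\qquad F'(0)=1,\qquad F''(u)=-\vartheta\beta(u)/u.$$
Then $F(u)=u$ on $[0,1]$, $0\le F'\le1$, $0\le F\le C_\vartheta$ and $FF''\ge-\vartheta$.

Choose a cutoff $0\le\psi\le1$ that equals $1$ outside $I$ and vanishes at $D$, with $|\psi'|\le C/b$ and $|\psi''|\le C/b^2$. Put $\phi(\sigma)=F(\sigma/t)\psi(\sigma)$.

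The expression $\frac12\phi'^2+2\phi\phi''$ equals $1/(2t^2)$ on $[0,t/4]$. Everywhere it is at least
$$-\frac{2\vartheta}{t^2}-C_\vartheta\Big(\frac1{bt}+\frac1{b^2}\Big)\mathbf 1_I.$$
Substituting (7), (11), (13) and (14) into (12) gives
$$\frac mC\le C\vartheta m+C_\vartheta\, m\Big(\delta+\frac1K\Big).$$
This is false if we choose first $\vartheta$, and then $\delta$ and $1/K$, sufficiently small. ∎

## 5. Proofs of Theorems 3 and 1

*Proof of Theorem 3.* Take $K,\delta,m_0$ from Proposition 4.1. Fix a small $m\le m_0$ with $K^{C_0}m<\varepsilon_2$. Let $\nu$ be given by Lemma 3.1 for $\varepsilon=\delta m$, and put $v=\nu/8$.

Suppose (1) fails. Then there are arbitrarily large $s$ with $\operatorname{vol}M[s/2,2s]\le\nu s^3$. Choose one with $\int_s^\infty\tau\kappa(\tau)\,d\tau\le\delta$. Lemma 3.1 gives a family of size at most $\delta m$ over $M[s,(1+\theta_0)s]$. By Lemma 3.2(a) and uniqueness, it has a maximal extension, defined over $M[s,T)$ for some $T\le\infty$.

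Let $\mu(\tau)$ be its size over $M[s,\tau]$. Applying (6) along descents gives
$$\mu(\tau')\le\mu(\tau)\le(\tau/\tau')^{C_0}\mu(\tau')\qquad(\tau'\le\tau).$$
In particular $\mu$ is continuous.

Suppose there is a first $t$ with $\mu(t)=m$. This value is attained over $\{r=t\}$. Moreover $T>Kt$: otherwise the family would have size less than $\varepsilon_2$, and Lemma 3.2 would extend it. This contradicts Proposition 4.1.

Hence $\mu<m$ throughout, and Lemma 3.2 gives $T=\infty$. Let $N$ be the orientation cover of the family over $\{r>s\}$. Its orbits have length at most $mr$. So (Z5) gives a fixed-point-free circle action on an open subset of $N$ containing the preimage of $\{r\ge2s\}$. ∎

*Proof of Theorem 1.* We must exclude the second alternative of Theorem 3. Suppose it holds. For large $a$, a component of the preimage of $S\times[a,\infty)$ has the form $\hat E=\hat S\times[a,\infty)$, where $\hat S$ is a finite orientable cover of $S$. It lies in a connected noncompact open set $U\subset N$ on which the circle acts without fixed points.

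If $\chi(S)>0$, then $\hat S$ is a sphere. By (C) it is null-homotopic in $U$. Projecting to $M\simeq S$ shows that the covering map $S^2\to S$ is null-homotopic, which is false.

If $\chi(S)<0$, choose $a'$ so large that all orbits through $\hat S\times\{a'\}$ stay in $\hat E$. The class of such an orbit is central in $\pi_1(\hat E)$, and it is nontrivial by (C). But $\pi_1(\hat S)$ has trivial centre. ∎

## 6. Sharpness

*Proof of Theorem 2.* As in [LS], we write $\mathbb R^3$ as an increasing union of solid tori. Write $S^1_a$ for the circle of length $a$.

Replace $\kappa$ by $\min(\kappa,\tau^{-2})$. The integral still diverges. Indeed, either $\kappa$ is eventually unchanged, or $\kappa(\tau_j)\ge\tau_j^{-2}$ along a sequence $\tau_j\to\infty$. In the second case each interval $[\tau_j/2,\tau_j]$ contributes at least $3/8$.

*Building blocks.* Given $a,c,\lambda>0$, there is a smooth function $f$ on $[0,\infty)$ with
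$$f=\frac a{2\pi}\ \text{ on }[0,\lambda],\qquad0\le f''(u)\le\kappa(u+c)f(u),\qquad f'=1\ \text{ for large }u.$$
To construct it, choose a smooth $0\le k\le\kappa(\cdot+c)$ that vanishes on $[0,\lambda]$ and has $\int uk(u)\,du=\infty$. The solution of $f''=kf$ with $f(0)=a/2\pi$ and $f'(0)=0$ grows at least linearly. Therefore $f'\to\infty$. Cutting off $k$ at a suitable place makes the final slope exactly $1$.

The surface $du^2+f(u)^2d\varphi^2$ has curvature in $[-\kappa(u+c),0]$. Outside a compact set it is the exterior of a Euclidean disc. For any sufficiently large $L\ge c$, we complete its part $\{f\le L/10\}$ in two ways.

- **A pair of pants $P$.** Insert this part in place of a disc of radius $L/10$ at mid-height in the flat cylinder $S^1_L\times[-L,L]$. The boundary lengths are $a,L,L$.
- **A disc $\Delta$.** Continue $f$ by the $L$-dilate of a fixed concave profile that closes up smoothly. On this cap the curvature lies in $[0,C/L^2]$, and $u\le CL$. The boundary length is $a$.

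All boundaries have product collars. In either surface, the $\tau$-neighbourhood of the boundary circle of length $a$ has area at most $a\tau+\pi\tau^2$. For $\tau\le\lambda$ it has area $a\tau$.

*Induction.* Start with the product $M_1$ of a circle and a nonnegatively curved disc with a product collar. Fix a base point in $M_1$. Suppose $M_i$ is a solid torus with a product collar on its boundary $S^1_{b_{i-1}}\times S^1_{b_i}$, where the first circle is the meridian.

Attach $P_i\times S^1_{b_i}$, where $P_i$ has boundary lengths $b_{i-1},b_{i+1},b_{i+1}$ and $b_{i+1}\ge2^ib_i$. The result is diffeomorphic to $T^2\times[0,1]$. Fill one of its boundary tori with $\Delta_i\times S^1_{b_{i+1}}$, where $\partial\Delta_i$ has length $b_i$.

For each new block, take $c$ larger than the distance from the base point to every point of the attaching torus. Take $\lambda$ at least $2^i$ times the length of the circle factor.

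This produces a solid torus $M_{i+1}$ with meridian $S^1_{b_i}$. The core of $M_i$ bounds an embedded disc in the interior of $M_{i+1}$, so $M_i$ lies in a smooth ball there. Hence $\bigcup M_i$ is an increasing union of balls and is diffeomorphic to $\mathbb R^3$. The metric is complete.

*Curvature.* On the rotationally symmetric parts we have $r\le u+c$, and the remaining parts of the blocks are flat. Thus $\sec\ge-\kappa(r)\ge-r^{-2}$. On the caps $r\le CL$, so $\sec\le Cr^{-2}$ with an absolute constant.

*Volume.* Consider any block after the first, with circle factor $S^1_b$ and attaching circle of length $a$. It lies at distance at least $b/2$ from the base point, because a path to it must cross the flat part of the preceding pair of pants. By the area bounds, its contribution to $V(\tau)/\tau^3$ is at most
$$\frac{4a}b+\frac{\pi b}\lambda\le C2^{-i}$$
for every $\tau$. Each contribution tends to zero as $\tau\to\infty$, since each block is compact. Dominated convergence gives $V(\tau)/\tau^3\to0$. ∎

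Two further examples show that the conclusion of Theorem 1 must be a lower bound.

**The ratio can oscillate.** For large $u$, consider $du^2+f(u)^2g_{S^2}$ with $f(u)=u(3+\sin\log\log u)/8$. It satisfies (Q), and
$$R=\frac{2(1-f'^2)}{f^2}-\frac{4f''}f>0.$$
The ratio $V(\tau)/\tau^3$ is asymptotic to $\frac{4\pi}3(f(\tau)/\tau)^2$, which has no limit.

**The ratio can tend to infinity.** Attach a binary tree of depth $j$ to the $j$-th vertex of a ray, for every $j$. Form the connected sum of round 3-spheres along this tree, using a fixed neck of positive scalar curvature. This gives a metric $\hat g$ on $\mathbb R^3$ with bounded geometry, uniformly positive scalar curvature and exponential volume growth.

Let $u$ be a smooth function at bounded distance from the $\hat g$-distance to a point, with bounded gradient and Hessian. For small $\epsilon>0$, the complete metric $g=e^{2\epsilon u}\hat g$ has $R>0$. It also satisfies $|\sec|\le Ce^{-2\epsilon u}$ and $r\le C_\epsilon e^{\epsilon u}$. So (Q) holds, while $V(\tau)\ge c_\epsilon\tau^{c/\epsilon}$ for large $\tau$, with $c>0$ independent of $\epsilon$.
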